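\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=16.5cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Kleinian flat manifolds of signature $(2,2)$]{A short proof of the completeness of closed Kleinian flat manifolds of signature $(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

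\begin{abstract}
Diaf, Galiay and Hanounah proved that a domain of $\R^{2,2}$ divided by a discrete group of isometries is the whole space. We give a short, self-contained proof of their theorem.

The main new step uses the dynamics of a single commutator to show that a group dividing a proper domain must be solvable. It replaces the case analysis of the original proof. We also shorten the solvable case, where Stokes' formula takes the place of cohomological dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A geometric structure on a manifold is an atlas modelled on a homogeneous space, and a basic global question is whether the manifold is a quotient of its model. For \emph{affine manifolds}, the model is $\R^d$ with the group $\Aff(\R^d)=\GL_d(\R)\ltimes\R^d$, and the quotients of the model are called \emph{complete}. Compactness does not imply completeness, as the Hopf manifolds $(\R^d\setminus\{0\})/\langle x\mapsto 2x\rangle$ show. The Markus conjecture predicts that it does so when the holonomy preserves volume.

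Hopf manifolds are examples of \emph{Kleinian} manifolds, that is, quotients of domains of the model. Here a \emph{domain} is a nonempty connected open set. A discrete group $\Gamma\le\Aff(\R^d)$ \emph{divides} a domain $\Omega$ if it preserves $\Omega$ and its action on $\Omega$ is free, properly discontinuous and cocompact. For such quotients the conjecture reads as follows.

\medskip
\noindent\textbf{Kleinian Markus conjecture.} No subgroup of $\SL_d(\R)\ltimes\R^d$ divides a domain other than $\R^d$.
\medskip

Some known cases restrict the linear holonomy. Carri\`ere \cite{Car} proved the Markus conjecture in \emph{discompacity one}, which includes closed flat Lorentzian manifolds. Tholozan \cite{Tho} proved the Kleinian conjecture for linear holonomy in $\mathrm{U}(n,1)$ or $\SO(3,\C)$, and Diaf, Galiay and Hanounah \cite{DGH2} extended this to semisimple groups of real rank one. Jo and Kim \cite{JK} treated convex domains of dimension at most five.

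Other cases restrict the algebraic structure of the holonomy group. The Markus conjecture holds when this group is abelian \cite{Smi}, nilpotent \cite{FGH}, or solvable of rank at most $d$ \cite{GH86}. In the Kleinian setting, the condition on the rank was removed in \cite{DGH2}.

\subsection{Main result}

Write $\R^{2,2}$ for $\R^4$ with a flat metric of signature $(2,2)$. The group $\SO(2,2)$ has real rank two and discompacity two, so the results above do not apply to it. Our purpose is to give a simple proof of the following theorem of Diaf, Galiay and Hanounah.

\begin{thmx}[{\cite[Theorem A]{DGH1}}]\label{thm:main}
If a discrete subgroup of $\SO(2,2)\ltimes\R^{2,2}$ divides a domain $\Omega\subset\R^{2,2}$, then $\Omega=\R^{2,2}$.
\end{thmx}

The original proof has three parts. A geometric argument shows that, for a proper domain, either the group is solvable or the domain is foliated by parallel isotropic planes. The foliated case, which is the longest part, is then split into subcases according to the ranks of several normal subgroups. It requires a new existence theorem for syndetic hulls \cite[Theorem C]{DGH1}, a list of abelian subgroups of a nilpotent group, the classification of divisible plane domains, and the theorems of Goldman and Hirsch on invariant algebraic sets and on cohomological dimension. Finally, the solvable case is quoted from \cite{DGH2}, where it is reduced to the completeness criterion of \cite{GH86}.

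We use none of these auxiliary results, and we prove all three parts in full. Apart from textbook facts on manifolds and Lie groups, the only result we quote is Malcev's criterion for cocompactness in a unipotent group (Theorem \ref{thm:malcev}).

\subsection{Strategy of the proof}

\subsubsection{Reduction result}

We show that the foliated case never needs a separate treatment.

\begin{propx}\label{prop:reduction}
A subgroup of $\SO_0(2,2)\ltimes\R^{2,2}$ which divides a domain $\Omega\neq\R^{2,2}$ is solvable.
\end{propx}

The group $\SO_0(2,2)$ is locally a product of two copies of $\SL_2(\R)$. Suppose that the projection of the dividing group to the second factor is not solvable. Then an element which moves a given compact subset of $\Omega$ to meet a given bounded set cannot be much larger in the second factor than in the first. This estimate forces $\Omega$ to be a union of translates of an invariant isotropic plane $P$. Up to this point (Lemmas \ref{lem:discs}--\ref{lem:foliation}), the argument is a condensed form of \cite[Section 3]{DGH1}. It goes back to Carri\`ere's degenerating ellipsoids \cite{Car} and to Tholozan's use of transversality \cite{Tho}.

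The new idea is to apply the same estimate once more, to the powers of a commutator which is unipotent in the first factor and hyperbolic in the second. The stable and unstable planes of this element must avoid $\Omega$. Hence the image of $\Omega$ in the plane $\R^{2,2}/P$ lies in a quadrant, and it is unbounded along both edges. The whole group then permutes the directions of these edges, so its second projection is solvable after all.

\subsubsection{Solvable groups}

It remains to prove the following statement, which holds in every dimension.

\begin{thmx}[{\cite[Theorem A]{DGH2}}]\label{thm:solvable}
If a solvable subgroup $\Gamma\le\SL_d(\R)\ltimes\R^d$ divides a domain $\Omega$, then $\Omega=\R^d$.
\end{thmx}

From \cite{DGH2} we take the idea of placing $\Gamma$ in a syndetic hull $S$ and using the finite volume of $\Gamma\backslash S$ to control the stabilizers of points of $\Omega$. Our shortcut is to choose $S$ contractible. Stokes' formula then shows at once that every $S$-orbit is open, and no cohomological dimension or completeness criterion is needed.

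\subsection{Organization of the paper}

Section \ref{sec:prelim} contains two classical lemmas, with proofs, which are used only for Theorem \ref{thm:solvable}. Sections \ref{sec:reduction} and \ref{sec:solvable} are independent of each other and prove Proposition \ref{prop:reduction} and Theorem \ref{thm:solvable}. Section \ref{sec:main} combines them.

\section{Preliminaries on affine geometry}\label{sec:prelim}

We write $L(\gamma)$ for the linear part of an affine map $\gamma$. If $\Gamma$ divides $\Omega$, then so does every subgroup of finite index. Moreover $\Gamma$ is finitely generated, being a quotient of the fundamental group of the closed manifold $\Gamma\backslash\Omega$.

\subsection{The volume constraint}

The next lemma is an elementary form of the argument of Goldman and Hirsch relating parallel volume to the radiance obstruction \cite{GH84,GH86}.

\begin{lemma}\label{lem:stokes}
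Suppose that $\Gamma\le\SL_d(\R)\ltimes\R^d$ divides $\Omega$. Then every smooth $\Gamma$-equivariant map $f\colon\Omega\to\R^d$ has rank $d$ at some point.
\end{lemma}

\begin{proof}
The standard volume form $\omega$ of $\R^d$ is $\Gamma$-invariant and orients the closed manifold $M=\Gamma\backslash\Omega$. Since $\Gamma$ acts affinely, the homotopy $F(t,x)=(1-t)x+tf(x)$ is equivariant. Thus $F^*\omega$ descends to a closed form on $[0,1]\times M$, and Stokes' formula gives
\[
\int_M f^*\omega=\int_M\omega>0.\qedhere
\]
\end{proof}

\subsection{Syndetic hulls}

Recall that a real algebraic group of unipotent matrices is diffeomorphic to its Lie algebra by the exponential map. We use the following theorem of Malcev.

\begin{theorem}[{\cite{Mal}, \cite[Theorem 2.1]{Rag}}]\label{thm:malcev}
A discrete Zariski dense subgroup of a unipotent real algebraic group is cocompact.
\end{theorem}

A \emph{syndetic hull} of a discrete group is a closed connected subgroup of the ambient group in which it is a cocompact lattice. The existence of such hulls for solvable linear groups, up to finite index, is due to Fried and Goldman \cite[Section 1.6]{FG}. We include the standard construction because we need a contractible hull.

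\begin{lemma}\label{lem:hull}
Let $\Gamma\le\Aff(\R^d)$ be discrete, finitely generated and solvable. Then a finite-index subgroup of $\Gamma$ is a cocompact lattice in a closed contractible subgroup $S\le\Aff(\R^d)$.
\end{lemma}

\begin{proof}
View $\Aff(\R^d)$ as an algebraic subgroup of $\GL_{d+1}(\R)$. The Zariski closure of $\Gamma$ is solvable and has finitely many components in the usual topology. Let $G$ be its identity component, and replace $\Gamma$ by $\Gamma\cap G$, whose Zariski closure still contains $G$. By Lie's theorem, $G$ is triangularizable over $\C$, so the Zariski closure $N$ of $[\Gamma,\Gamma]$ is unipotent. It is therefore a contractible subgroup of $G$, and $[\Gamma,\Gamma]$ is cocompact in $N$ by Theorem \ref{thm:malcev}. By Zariski density $N$ contains $[G,G]$, so $A=G/N$ is a connected abelian Lie group.

Since $\Gamma\cap N$ is cocompact in $N$, the image of $\Gamma$ in $A$ is discrete. It is also finitely generated, so it has a finite-index subgroup isomorphic to $\Z^k$. Choosing logarithms of a basis, we extend the inclusion $\Z^k\to A$ to a continuous homomorphism $\varphi\colon\R^k\to A$. This map is proper because its restriction to $\Z^k$ is proper. Its kernel is then compact, hence trivial, so $\varphi$ is a closed embedding.

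Let $S$ be the preimage of $\varphi(\R^k)$ in $G$. It is an extension of $\R^k$ by $N$, hence contractible. The group $\Gamma\cap S$ has finite index in $\Gamma$. It is cocompact in $S$, since it contains $[\Gamma,\Gamma]$ and its image in $A$ contains $\varphi(\Z^k)$.
\end{proof}

\section{Geometric reduction: Proof of Proposition \ref{prop:reduction}}\label{sec:reduction}

Throughout this section, $\Gamma\le\SO_0(2,2)\ltimes\R^{2,2}$ divides a domain $\Omega\ne\R^{2,2}$. We assume that $\Gamma$ is not solvable and derive a contradiction.

\subsection{The two families of isotropic planes}

Identify $\R^{2,2}$ with $V=\R^2\otimes\R^2$, the space of $2\times2$ matrices with the determinant as quadratic form. The map $(a,b)\mapsto a\otimes b$ is a double covering $\SL_2(\R)\times\SL_2(\R)\to\SO_0(2,2)$. We may thus write
\[
L(\gamma)=a_\gamma\otimes b_\gamma\qquad(\gamma\in\Gamma),
\]
which defines two homomorphisms $a,b\colon\Gamma\to\PSL_2(\R)$. Their common kernel consists of maps $x\mapsto\pm x+v$ and is solvable, so $a(\Gamma)$ and $b(\Gamma)$ are not both solvable. After exchanging the two factors if necessary, we assume that
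\begin{equation}\label{eq:assumption}
b(\Gamma)\text{ is not solvable.}
\end{equation}
In particular, $b(\Gamma)$ preserves no line and no pair of lines in $\R^2$.

For lines $\ell,m\subset\R^2$, call the plane $\ell\otimes\R^2$ \emph{horizontal} and the plane $\R^2\otimes m$ \emph{vertical}. Each family is compact and is preserved by $L(\Gamma)$, which acts on the first through $a$ and on the second through $b$. Two distinct planes of the same family are complementary in $V$.

Give $V$ the Euclidean norm with $|u\otimes v|=|u|\,|v|$, and let $B_r$ be the open ball of radius $r$ about $0$. A horizontal (resp.\ vertical) \emph{disc} is a set $y+(F\cap B_r)$, where $F$ is a horizontal (resp.\ vertical) plane and $0<r\le\infty$. Using operator norms, put
\[
\rho(\gamma)=\|a_\gamma\|/\|b_\gamma\|.
\]
Choose a unit vector $u$ with $|a_\gamma u|=\|a_\gamma\|$. Since $\|b_\gamma^{-1}\|=\|b_\gamma\|$, we have
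\[
|L(\gamma)(u\otimes v)|=\|a_\gamma\|\,|b_\gamma v|\ge\rho(\gamma)\,|u\otimes v|\qquad(v\in\R^2).
\]
So $L(\gamma)$ stretches some horizontal plane by a factor at least $\rho(\gamma)$. Symmetrically, it stretches some vertical plane by a factor at least $1/\rho(\gamma)$. This gives the following.

\begin{lemma}\label{lem:discs}
Let $C\subset\Omega$ be compact, and let $\varepsilon>0$ be such that $K=C+\overline B_\varepsilon\subset\Omega$. For every $\gamma\in\Gamma$ and $y\in\gamma C$, the set $\gamma K$ contains a horizontal disc of radius $\varepsilon\rho(\gamma)$ and a vertical disc of radius $\varepsilon/\rho(\gamma)$, both centred at $y$.
\end{lemma}

\begin{proof}
The set $\gamma K$ contains $y+L(\gamma)B_\varepsilon$.
\end{proof}

\subsection{Limit discs}

\begin{defi}
A disc $D$ is a \emph{limit disc} if there are a compact set $K\subset\Omega$, pairwise distinct elements $\gamma_n\in\Gamma$, and discs $D_n\subset\gamma_nK$ whose centres, directions and radii converge to those of $D$.
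\end{defi}

\begin{lemma}\label{lem:crossing}
A limit disc $D$ is contained in $\partial\Omega$. Any disc of the same family which lies in $\partial\Omega$ and meets $D$ is parallel to $D$.
\end{lemma}

\begin{proof}
Each point of $D$ is a limit of points of $\gamma_nK\subset\Omega$. It does not belong to $\Omega$, since a compact subset of $\Omega$ meets only finitely many of the sets $\gamma_nK$. Hence $D\subset\partial\Omega$.

Let $D'$ be a disc of the same family which meets $D$ and is not parallel to it. Then $D$ and $D'$ meet transversally, at a point interior to both. Therefore $D'$ also meets $D_n\subset\Omega$ for large $n$, and $D'\not\subset\partial\Omega$.
\end{proof}

The next estimate will be used twice.

\begin{lemma}\label{lem:estimate}
For every compact set $C\subset\Omega$ and every $R>0$, we have
\[
\inf\{\rho(\gamma)\mid\gamma\in\Gamma,\ \gamma C\cap B_R\ne\varnothing\}>0.
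\]
\end{lemma}

\begin{proof}
Otherwise there are pairwise distinct $\gamma_n\in\Gamma$ with $\rho(\gamma_n)\to0$, and points $y_n\in\gamma_nC\cap B_R$. The vertical discs centred at $y_n$ given by Lemma \ref{lem:discs} have radii tending to infinity. A subsequence of them converges to a limit disc $D=y+\R^2\otimes m$, which is a whole affine plane.

For $\gamma\in\Gamma$, the plane $\gamma D$ lies in $\partial\Omega$ and has direction $\R^2\otimes b_\gamma m$. If $b_\gamma m\ne m$, it meets $D$, which Lemma \ref{lem:crossing} forbids. So $b(\Gamma)$ preserves $m$, contrary to \eqref{eq:assumption}.
\end{proof}

\begin{lemma}\label{lem:foliation}
There is an $L(\Gamma)$-invariant horizontal plane $P$ such that $\Omega+P=\Omega$.
\end{lemma}

\begin{proof}
Fix a compact set $C\subset\Omega$ with $\Gamma C=\Omega$. Each $y\in\partial\Omega$ is a limit of points $y_n\in\gamma_nC$, and we may take the $\gamma_n$ pairwise distinct because $y\notin\Omega$. By Lemmas \ref{lem:discs} and \ref{lem:estimate}, the point $y$ is then the centre of a horizontal limit disc $D_y$, whose radius can be taken bounded below as $y$ ranges over any bounded subset of $\partial\Omega$. Let $P_y$ be the direction of $D_y$.

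If $z\in D_y$, then $z\in\partial\Omega$ and $P_z=P_y$, by Lemma \ref{lem:crossing}. Thanks to the lower bound on the radii, we can go from $y$ to any point of $y+P_y$ in finitely many such steps along a segment. Hence
\[
z\in\partial\Omega\quad\text{and}\quad P_z=P_y\qquad\text{for all }z\in y+P_y.
\]
If $P_y\neq P_{y'}$, the planes $y+P_y$ and $y'+P_{y'}$ would meet at a point $z$, giving $P_y=P_z=P_{y'}$. So all the $P_y$ are equal to a single plane $P$, and $\partial\Omega+P=\partial\Omega$. A translate of $P$ which meets $\Omega$ therefore avoids $\partial\Omega$, and is contained in $\Omega$.

Finally, for $\gamma\in\Gamma$ and $y\in\partial\Omega$, the horizontal disc $\gamma D_y\subset\partial\Omega$ meets $D_{\gamma y}$. Lemma \ref{lem:crossing} gives $L(\gamma)P=P$.
\end{proof}

\subsection{A hyperbolic commutator}

We need one classical fact about $\PSL_2(\R)$; compare \cite[Section 2.4]{Kat}. It does not require discreteness.

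\begin{lemma}\label{lem:hyperbolic}
If $\Delta\le\PSL_2(\R)$ is not solvable, then $[\Delta,\Delta]$ contains a hyperbolic element.
\end{lemma}

\begin{proof}
Take $g\ne1$ in $[\Delta,\Delta]$, and suppose that $g$ is not hyperbolic. Up to conjugacy, it is represented either by a rotation of angle $\theta\notin\pi\Z$ or by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ with $t\ne0$. For $h=(h_{ij})\in\SL_2(\R)$, the trace of $ghg^{-1}h^{-1}$ is, respectively,
\[
2+\bigl((h_{11}-h_{22})^2+(h_{12}+h_{21})^2\bigr)\sin^2\theta
\qquad\text{or}\qquad 2+t^2h_{21}^2.
\]
It exceeds $2$ unless $h$ is a rotation in the first case, or upper triangular in the second. As $\Delta$ is not solvable, the trace exceeds $2$ for some $h\in\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $P=\ell\otimes\R^2$ be given by Lemma \ref{lem:foliation}. By \eqref{eq:assumption} and Lemma \ref{lem:hyperbolic}, there is $\gamma\in[\Gamma,\Gamma]$ with $b_\gamma$ hyperbolic. Since $a(\Gamma)$ preserves $\ell$, the matrix $a_\gamma$ is unipotent up to sign. Replacing $\gamma$ by its square, we can choose bases $(e_1,e_2)$ and $(f_+,f_-)$ of $\R^2$ such that
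\[
\ell=\R e_1,\qquad a_\gamma e_1=e_1,\qquad a_\gamma e_2\in e_2+\ell,\qquad
b_\gamma f_\pm=\mu^{\pm1}f_\pm,\qquad\mu>1.
\]
The eigenvalues of $L(\gamma)$ are $\mu$ and $\mu^{-1}$. Hence $\gamma$ has a fixed point, which we take as the origin.

Set $Q_\pm=\R^2\otimes f_\pm$. As $|n|\to\infty$, we have $\|a_\gamma^n\|=O(|n|)$ and $\|b_\gamma^n\|\ge\mu^{|n|}$, so $\rho(\gamma^n)\to0$. On the other hand, if $x\in Q_\pm$, then $\gamma^nx\to0$ as $n\to\mp\infty$. Lemma \ref{lem:estimate}, applied to $C=\{x\}$, shows that such a point $x$ cannot belong to $\Omega$. Since $\Omega+P=\Omega$, it follows that
\[
\Omega\cap(P+Q_+)=\Omega\cap(P+Q_-)=\varnothing.
\]

Let $\xi_\pm$ be the coordinate along $e_2\otimes f_\pm$ in the basis $(e_i\otimes f_\pm)$ of $V$. Then $(\xi_+,\xi_-)$ is a basis of the space of linear forms vanishing on $P$, and
\[
\ker\xi_\pm=P+Q_\mp,\qquad \xi_\pm\circ\gamma=\mu^{\pm1}\xi_\pm.
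\]
Neither form vanishes at any point of the connected set $\Omega$. After changing the signs of $f_+$ and $f_-$ as needed, both are positive on $\Omega$. For $x\in\Omega$, $s,t\in\R$ and $n\in\Z$, we have
\[
(s\xi_++t\xi_-)(\gamma^nx)=s\mu^n\xi_+(x)+t\mu^{-n}\xi_-(x).
\]
Thus $s\xi_++t\xi_-$ is bounded below on $\Omega$ if and only if $s\geq0$ and $t\ge0$. In other words,
\[
\{\xi\in V^*\mid \xi|_P=0\text{ and }\xi\text{ is bounded below on }\Omega\}
=\R_{\ge0}\,\xi_++\R_{\ge0}\,\xi_-.
\]
The left-hand side is invariant under $L(\Gamma)$. So $L(\Gamma)$ permutes the two edges of this quadrant, and therefore the two hyperplanes $P+Q_\pm$. Their images in $V/P=(\R^2/\ell)\otimes\R^2$ are the lines $(\R^2/\ell)\otimes f_\pm$. Hence $b(\Gamma)$ preserves the pair of lines $\{\R f_+,\R f_-\}$, which contradicts \eqref{eq:assumption}.
\end{proof}

\section{The solvable case: Proof of Theorem \ref{thm:solvable}}\label{sec:solvable}

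Let $\Gamma$ and $\Omega$ be as in Theorem \ref{thm:solvable}. By Lemma \ref{lem:hull}, we may assume that $\Gamma$ is a cocompact lattice in a closed contractible subgroup $S\le\Aff(\R^d)$. We show that $S$ acts transitively and properly on $\R^d$.

\begin{lemma}\label{lem:transitive}
The group $S$ acts transitively on $\R^d$.
\end{lemma}

\begin{proof}
The bundle $\Gamma\backslash(\Omega\times S)\to\Gamma\backslash\Omega$ has contractible fibre, so it has a smooth section. Equivalently, there is a smooth map $\sigma\colon\Omega\to S$ with $\sigma(\gamma x)=\gamma\sigma(x)$ for all $\gamma\in\Gamma$ and $x\in\Omega$.

Let $p\in\R^d$. The map $x\mapsto\sigma(x)p$ is $\Gamma$-equivariant, so it has rank $d$ somewhere by Lemma \ref{lem:stokes}. The orbit map $s\mapsto sp$ has constant rank, and is therefore a submersion. Thus every $S$-orbit is open, and there is only one orbit because $\R^d$ is connected.
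\end{proof}

The following is a variant of the recurrence argument of \cite[Proposition C]{DGH2}.

\begin{lemma}\label{lem:compact}
The stabilizer $H\le S$ of a point $x\in\Omega$ is compact.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts freely and properly discontinuously on $\Omega$, there is a compact neighbourhood $U$ of the identity in $S$ such that the sets $\gamma Ux$, for $\gamma\in\Gamma$, are pairwise disjoint. Then the sets $\gamma UH$ are pairwise disjoint, so $UH$ injects into $\Gamma\backslash S$.

If $H$ were not compact, we could choose inductively elements $h_n\in H$ outside the compact set $\bigcup_{j<n}U^{-1}Uh_j$. The sets $Uh_n$ would have pairwise disjoint images in $\Gamma\backslash S$. These images all have the same positive measure for the finite $S$-invariant measure of $\Gamma\backslash S$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
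By Lemmas \ref{lem:transitive} and \ref{lem:compact}, we have $\R^d=S/H$ with $H$ compact. The discrete subgroup $\Gamma$ therefore acts properly discontinuously on all of $\R^d$. Write $\Omega=\Gamma C$ with $C$ compact. The family $(\gamma C)_{\gamma\in\Gamma}$ is locally finite in $\R^d$, so $\Omega$ is closed. It is also open and nonempty, hence equal to $\R^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma\le\SO(2,2)\ltimes\R^{2,2}$ divide $\Omega$, and suppose that $\Omega\ne\R^{2,2}$. The group $\Gamma\cap(\SO_0(2,2)\ltimes\R^{2,2})$ has finite index in $\Gamma$, so it also divides $\Omega$. It is solvable by Proposition \ref{prop:reduction}, and Theorem \ref{thm:solvable} gives $\Omega=\R^{2,2}$, a contradiction.
\end{proof}

\begin{thebibliography}{DGH26b}

\bibitem[Car89]{Car}
Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent. Math. \textbf{95} (1989), 615--628.

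\bibitem[DGH26a]{DGH1}
F.~Diaf, B.~Galiay and M.~Hanounah, \emph{Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2601.01276 (2026).

\bibitem[DGH26b]{DGH2}
F.~Diaf, B.~Galiay and M.~Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331 (2026).

\bibitem[FG83]{FG}
D.~Fried and W.~M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. \textbf{47} (1983), 1--49.

\bibitem[FGH81]{FGH}
D.~Fried, W.~M. Goldman and M.~W. Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981), 487--523.

\bibitem[GH84]{GH84}
W.~M. Goldman and M.~W. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. \textbf{286} (1984), 629--649.

\bibitem[GH86]{GH86}
W.~M. Goldman and M.~W. Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 175--198.

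\bibitem[JK21]{JK}
K.~Jo and I.~Kim, \emph{On the Markus conjecture in convex case}, Ann. Global Anal. Geom. \textbf{60} (2021), 911--940.

\bibitem[Kat92]{Kat}
S.~Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem[Mal49]{Mal}
A.~I. Malcev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem[Rag72]{Rag}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Smi77]{Smi}
J.~Smillie, \emph{Affinely flat manifolds}, Ph.D. thesis, University of Chicago, 1977.

\bibitem[Tho15]{Tho}
N.~Tholozan, \emph{Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques}, Ann. Inst. Fourier \textbf{65} (2015), 1921--1952.

\end{thebibliography}

\end{document}
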